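\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\sep{\,:\,}
\def\defeq{:=}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}

\title{Division with remainder splits every real number into two numbers with diverging partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gayfulin and Nesharim that every irrational number is a sum of two numbers whose partial quotients tend to infinity. The summands are produced by a variant of Euclid's algorithm, which is Shulga's algorithm in different variables. In these variables the theorem follows from one linear inequality and one identity between $2\times2$ matrices.
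\end{abstract}

\section{Introduction}

Write $a_n(\alpha)$ for the $n$th partial quotient of a real number $\alpha$, and let
$$
G\defeq\bbq\cup\{\alpha\in\bbr\setminus\bbq\sep a_n(\alpha)\to\infty\}\,.
$$
By a theorem of Good \cite{good}, this set has Hausdorff dimension $1/2$. Shulga \cite[Problem 6.2]{shulga} asked whether its sumset is nevertheless the whole line, and Gayfulin and Nesharim \cite{GN} showed that it is. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Gayfulin--Nesharim]\label{thm:main}
Every $\alpha\in\bbr$ can be written as $\alpha=\beta+\gamma$ with $\beta,\gamma\in G$.
\end{thm}

Results of this kind go back to Hall \cite{hall}, who decomposed every real number into two summands with partial quotients at most $4$. Erd\H{o}s \cite{erdos} did the same with Liouville summands, and Cusick \cite{cusick} with summands whose partial quotients are at least $2$. For any $k\geq2$, Shulga \cite{shulga} obtained summands with partial quotients at least $k$ for all numbers in $[0,\frac1{k-1}]$, using an algorithm that extends two continued fractions in turn. Analogues for Laurent series appear in \cite{GN2}.

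The proof in \cite{GN} associates intervals with the steps of Shulga's algorithm and establishes five criteria concerning their intersections. These show that the algorithm is well defined and allow the partial quotients of the two summands to be compared. Divergence is then deduced by studying the ratio of the denominators of the two convergents. We keep track of the approximation error instead. After multiplication by these two denominators, the error becomes the remainder in an ordinary division, and the growth of the partial quotients can be read off from the division itself. Our proof uses no result of \cite{shulga} or \cite{GN}, and needs only the textbook facts recalled in Section \ref{sec:prelim}.

\subsection{The decomposition}

Each step of the following algorithm consists of two divisions with remainder.

\begin{defn}\label{def:alg}
Given $\alpha\in[0,1)$, put $x_{-1}\defeq0$, $x_0\defeq\alpha$ and $y_0\defeq z_0\defeq1$. For $n=0,1,2,\ldots$ stop if $x_n=0$. Otherwise, define integers $b_{n+1},c_{n+1}$ and real numbers $y_{n+1},x_{n+1}$ by
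\begin{align}
z_n&=b_{n+1}x_n-y_{n+1}\,, & 0&<y_{n+1}\leq x_n\,,\label{eq:b}\\
b_{n+1}y_n+x_{n-1}&=c_{n+1}y_{n+1}+x_{n+1}\,, & 0&\leq x_{n+1}<y_{n+1}\,,\label{eq:c}
\end{align}
and put
\begin{equation}\label{eq:z}
z_{n+1}\defeq c_{n+1}x_n-y_n\,.
\end{equation}
\end{defn}

The divisors $x_n$ and $y_{n+1}$ are positive, so each step is well defined. By construction, the remainders decrease:
\begin{equation}\label{eq:chain}
1=y_0>x_0\geq y_1>x_1\geq y_2>x_2\geq\cdots\geq0\,.
\end{equation}
The two theorems below hold for every $\alpha\in[0,1)$ and every $n$ that the algorithm reaches. The first says that the quotients grow.

\begin{thm}\label{thm:growth}
One has $c_1\geq b_1\geq2$, and $c_n>b_n\geq n$ for $n\geq2$.
\end{thm}

In particular the quotients are positive, and we may form the reduced fractions
$$
\frac{p_n}{q_n}\defeq[0;b_1,\ldots,b_n]\quad\textrm{and}\quad\frac{s_n}{t_n}\defeq[0;c_1,\ldots,c_n]\,,
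$$
both equal to $0/1$ for $n=0$. The second theorem says that their sum approximates $\alpha$.

\begin{thm}\label{thm:error}
For $n\geq0$ one has
\begin{equation}\label{eq:error}
\alpha-\frac{p_n}{q_n}-\frac{s_n}{t_n}=\frac{(-1)^nx_n}{q_nt_n}\,.
\end{equation}
\end{thm}

These two theorems are proved in Section \ref{sec:remainders}. In Section \ref{sec:decomposition} we deduce the following corollary, and with it Theorem \ref{thm:main}.

\begin{corol}\label{cor:main}
If $\alpha\in[0,1)$ is irrational, then the algorithm never stops and
\begin{equation}\label{eq:sum}
\alpha=[0;b_1,b_2,\ldots]+[0;c_1,c_2,\ldots]\,,\qquad c_n\geq b_n\geq n\quad\textrm{for all }n\geq1\,.
\end{equation}
If $\alpha$ is rational, then the algorithm stops at some $n$, and $\alpha=p_n/q_n+s_n/t_n$.
\end{corol}

For example, for $\alpha=6/7$ the triples $(7x_n,7y_n,7z_n)$ are $(6,7,7)$, $(4,5,5)$, $(1,3,15)$ and $(0,1,49)$, and the result is
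$$
6/7=[0;2,2,16]+[0;2,5,52]\,.
$$

The decomposition itself is Shulga's, as we verify in Section \ref{sec:shulga}. For his algorithm, the convergence to $\alpha$ and the inequality $c_n\geq b_n$ were proved in \cite{shulga}. The inequalities $c_n>b_n$ and $b_n\geq n$, Corollary \ref{cor:main}, and the idea of deriving divergence from $c_n>b_n$ are due to \cite{GN}. There the bound $b_n\geq n$ takes an additional case analysis and a separate check for $n\leq6$. Computing with continued fractions by row and column operations on a matrix is also an old idea; see Gosper \cite{gosper} and Raney \cite{raney}. Our contribution is the recurrence \eqref{eq:b}--\eqref{eq:z} and the argument based on it.

\section{Background on continued fractions}\label{sec:prelim}

The facts in this section are standard (see, e.g., \cite{khinchin}). For positive integers $a_1,a_2,\ldots$, the numerator and denominator of $P_n/Q_n=[0;a_1,\ldots,a_n]$ satisfy
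$$
P_n=a_nP_{n-1}+P_{n-2}\,,\qquad Q_n=a_nQ_{n-1}+Q_{n-2}\,,
$$
where $P_{-1}=Q_0=1$ and $P_0=Q_{-1}=0$. In matrix form,
\begin{equation}\label{eq:product}
A(a_1)\cdots A(a_n)=\begin{pmatrix}Q_n&Q_{n-1}\\P_n&P_{n-1}\end{pmatrix},
\quad\textrm{where}\quad
A(a)\defeq\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\end{equation}
If the sequence is infinite, then $Q_n\to\infty$, and $P_n/Q_n$ converges to an irrational number $[0;a_1,a_2,\ldots]$ whose partial quotients are $a_1,a_2,\ldots$.

\section{The remainders and their matrix}\label{sec:remainders}

The growth of the quotients comes from following the difference $z_n-y_n$.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Subtracting \eqref{eq:b} from \eqref{eq:z} gives
\begin{equation}\label{eq:difference}
z_{n+1}-y_{n+1}=(z_n-y_n)+(c_{n+1}-b_{n+1})x_n\,.
\end{equation}
We prove the theorem by induction on $n\geq1$, together with the inequality
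\begin{equation}\label{eq:invariant}
z_n-y_n\geq(n-1)x_n\,.
\end{equation}
The first step gives $b_1=\lfloor1/\alpha\rfloor+1\geq2$ and $c_1=\lfloor b_1/y_1\rfloor\geq b_1$. Since $z_0=y_0$, equation \eqref{eq:difference} yields \eqref{eq:invariant} for $n=1$.

Suppose that \eqref{eq:invariant} holds for some $n\geq1$ with $x_n>0$. By \eqref{eq:b} and \eqref{eq:chain},
$$
b_{n+1}x_n>z_n\geq y_n+(n-1)x_n>nx_n\,,
$$
so $b_{n+1}\geq n+1$. By \eqref{eq:chain}, both $y_n$ and $x_{n-1}$ are at least $y_{n+1}$, so
$$
c_{n+1}=\left\lfloor\frac{b_{n+1}y_n+x_{n-1}}{y_{n+1}}\right\rfloor\geq b_{n+1}+1\,.
$$
Now \eqref{eq:difference} gives $z_{n+1}-y_{n+1}\geq(n-1)x_n+x_n\geq nx_{n+1}$, which is \eqref{eq:invariant} for $n+1$.
\end{proof}

The next proof shows where Definition \ref{def:alg} comes from. The two divisions are a row operation and a column operation, each chosen to reduce the upper left entry of a matrix.

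\begin{proof}[Proof of Theorem \ref{thm:error}]
Let
$$
M_n\defeq\begin{pmatrix}-x_n&y_n\\z_n&x_{n-1}\end{pmatrix}.
$$
By \eqref{eq:b} and \eqref{eq:c},
\begin{equation}\label{eq:half}
A(b_{n+1})M_n=\begin{pmatrix}-y_{n+1}&c_{n+1}y_{n+1}+x_{n+1}\\-x_n&y_n\end{pmatrix}.
\end{equation}
Multiplying on the right by $A(c_{n+1})$ and using \eqref{eq:z}, we get
$$
A(b_{n+1})M_nA(c_{n+1})=\begin{pmatrix}x_{n+1}&-y_{n+1}\\y_n-c_{n+1}x_n&-x_n\end{pmatrix}=-M_{n+1}\,.
$$
Hence $(-1)^nM_n=A(b_n)\cdots A(b_1)M_0A(c_1)\cdots A(c_n)$. The matrices $A(a)$ are symmetric, so by \eqref{eq:product} and its transpose this reads
\begin{equation}\label{eq:matrix}
(-1)^nM_n=\begin{pmatrix}q_n&p_n\\q_{n-1}&p_{n-1}\end{pmatrix}
\begin{pmatrix}-\alpha&1\\1&0\end{pmatrix}
\begin{pmatrix}t_n&t_{n-1}\\s_n&s_{n-1}\end{pmatrix}.
\end{equation}
The upper left entries give $(-1)^nx_n=\alpha q_nt_n-p_nt_n-q_ns_n$, which is \eqref{eq:error}.
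\end{proof}

\section{Finite or infinite expansions}\label{sec:decomposition}

\begin{proof}[Proof of Corollary \ref{cor:main} and Theorem \ref{thm:main}]
If the algorithm stops at $n$, then $x_n=0$, and \eqref{eq:error} gives $\alpha=p_n/q_n+s_n/t_n$. So for irrational $\alpha$ it never stops. In that case the right-hand side of \eqref{eq:error} tends to $0$, because $0<x_n<1$ and $q_nt_n\to\infty$. Together with Theorem \ref{thm:growth}, this proves \eqref{eq:sum}.

If $\alpha=p/q$, then \eqref{eq:error} shows that every $qx_n$ is an integer. By \eqref{eq:chain} these integers are nonnegative and strictly decreasing, so the algorithm stops. This proves the corollary.

In both cases $\alpha$ is a sum of two elements of $G$. Since $G$ is invariant under integer translations, Theorem \ref{thm:main} follows for every real $\alpha$.
\end{proof}

\section{Relation to Shulga's algorithm}\label{sec:shulga}

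The proof of Theorem \ref{thm:main} is complete, and this section only compares the construction with earlier work. In the notation of \cite{GN}, Shulga's algorithm stops when $\alpha=p_n/q_n+s_n/t_n$, and otherwise puts
\begin{equation}\label{eq:shulga}
b_{n+1}=a_{n+1}\left(\alpha-\frac{s_n}{t_n}\right)+1\,,\qquad
c_{n+1}=a_{n+1}\left(\alpha-\frac{p_{n+1}}{q_{n+1}}\right).
\end{equation}
Here finite continued fractions are taken not to end in $1$.

\begin{prop}
For every $\alpha\in[0,1)$, Definition \ref{def:alg} and Shulga's algorithm produce the same sequences.
\end{prop}

\begin{proof}
The stopping rules agree by \eqref{eq:error}. Suppose that $x_n>0$, and let $\theta\defeq\alpha-s_n/t_n$. The first column of \eqref{eq:matrix} gives
$$
(-1)^n(-x_n,\,z_n)=t_n\,(p_n-q_n\theta,\;p_{n-1}-q_{n-1}\theta)\,.
$$
Therefore, with $\xi\defeq z_n/x_n$,
$$
\theta=\frac{\xi p_n+p_{n-1}}{\xi q_n+q_{n-1}}=[0;b_1,\ldots,b_n,\xi]\,.
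$$
Since $z_n\geq y_n>x_n$, we have $\xi>1$, and so $a_{n+1}(\theta)=\lfloor\xi\rfloor=b_{n+1}-1$.

Next let $\theta'\defeq\alpha-p_{n+1}/q_{n+1}$ and $\eta\defeq c_{n+1}+x_{n+1}/y_{n+1}>1$. Multiply \eqref{eq:matrix} on the left by $A(b_{n+1})$. By \eqref{eq:half}, the first row gives
$$
(-1)^n(-y_{n+1},\,\eta y_{n+1})=q_{n+1}\,(s_n-t_n\theta',\;s_{n-1}-t_{n-1}\theta')\,.
$$
As before, $\theta'=[0;c_1,\ldots,c_n,\eta]$, and so $a_{n+1}(\theta')=\lfloor\eta\rfloor=c_{n+1}$. Thus \eqref{eq:shulga} holds.
\end{proof}

For $\alpha=p/q$, the number of steps is bounded by $O(q^2)$ in \cite[Remark 1]{GN}, where numerical evidence for $O(\log q)$ is reported. The inequality \eqref{eq:invariant} gives an intermediate bound.

\begin{prop}
For $\alpha=p/q\in[0,1)$, the algorithm takes at most $2q^{2/3}+1$ steps.
\end{prop}

\begin{proof}
Let $N$ be the number of steps and let $1\leq n\leq N$. Taking determinants in \eqref{eq:matrix} gives $x_nx_{n-1}+y_nz_n=1$. Since $y_n>x_n$ and, by \eqref{eq:invariant}, $z_n\geq nx_n$, it follows that $nx_n^2\leq1$. The integers $qx_n,\ldots,qx_N$ are nonnegative and strictly decreasing, so $N-n\leq qx_n\leq q/\sqrt n$. If $N\geq\lceil q^{2/3}\rceil$, take $n=\lceil q^{2/3}\rceil$; otherwise there is nothing to prove.
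\end{proof}

\end{document}
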